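\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\begin{center}
{\sf {\Large ${\mathcal N}=2$ Supersymmetric Quantum Mechanics with Any Polynomial
Superpotential: Basic Brackets from the Supercharge}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\noindent
{\bf Abstract:}
We study ${\mathcal N}=2$ supersymmetric (SUSY) quantum mechanics with any number of
coordinates and any polynomial superpotential, without defining canonical momenta. We require
that one Noether supercharge generate its own transformation on the basic variables and on
products of two coordinates. For every irreducible solution with linearly independent
fermions, we prove that all brackets involving a velocity or a fermion are canonical. The
coordinates are forced to commute if and only if the superpotential has at most one flat
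direction. The proof needs no mode expansion, vacuum state or normal-ordering. For one
anharmonic degree of freedom whose position operator has no eigenvector, the condition on
products follows from the second supersymmetry and nilpotency. For the harmonic oscillator,
where the equations for the basic variables alone had been claimed to give the canonical
brackets, we classify all solutions of Fock type. Uncountably many of them have the canonical
spectrum, and in one the boson and the fermion exchange their statistics.

\newpage

\section{Introduction}

Canonical quantization postulates the basic (anti)commutators and deduces that the Noether
charges generate the symmetries. One may ask whether the implication can be reversed.
Wigner [1] showed that, for time translations, it cannot: the Heisenberg equations of the
harmonic oscillator have a family of non-canonical solutions. These are the one-mode case of
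Green's para-Bose statistics [2].

Srinivas, Shukla and Malik [3] proposed that the reversal does work for the ${\mathcal N}=2$
SUSY harmonic oscillator, given normal-ordering and the use of anticommutators between
fermionic quantities. The same method has been applied to two-dimensional Abelian gauge
theories [4,5] and to the rigid rotor [6]. Its extension to an arbitrary superpotential was
left as a problem in [3].

Two obstacles stand in the way of that extension. First, the method relies on normal mode
expansions, which an anharmonic system does not have. Second, it reads off $[a,a^\dagger]=1$
and $[a,b]=0$ from the single equation
\begin{equation}
[a,a^\dagger]\,b+a^\dagger\,[a,b]=b . \label{termwise}
\end{equation}
This shows that the canonical brackets are {\it a} solution, but does not show that they are
the {\it only} one. We shall see that they are not.

In this paper we overcome both obstacles. Our main result (Theorem 1) is a uniqueness theorem
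for the brackets of Witten's model [7] with $n$ coordinates and any polynomial superpotential.
Its input is that one supercharge generates its transformation on the basic variables and on
the products $x_jx_k$. The condition on products amounts to saying that the coordinates
commute with the fermions. We assume no non-vanishing bracket, no bracket involving a
velocity, and no exchange relation among the bosons or among the fermions. All of these are
derived, with an exact criterion for the commutativity of the coordinates. For $n=1$ we then
examine whether the condition on products can be dropped. Theorem 2 gives conditions under
which it can, for every anharmonic polynomial superpotential. Theorem 3 finds all Fock-type
solutions for the oscillator, and the extra hypothesis that repairs the claim of [3].

Sec. 2 sets up the generator equations and Sec. 3 records their canonical solution. Secs. 4, 5
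and 6 prove Theorems 1, 2 and 3, respectively. In Sec. 7 we compare these results with other
approaches and list what remains open.

\section{Preliminaries: supersymmetries and their generator equations}

Let the superpotential $h$ be a real polynomial on ${\mathbb R}^n$, and put $W_j=\partial_jh$
and $W_{jk}=\partial_j\partial_kh$. The Lagrangian is
\begin{equation}
L=\sum_j\Big(\tfrac12\,\dot x_j^2-\tfrac12\,W_j^2+i\,\bar\psi_j\dot\psi_j\Big)
-\sum_{j,k}W_{jk}\,\bar\psi_j\psi_k .
\end{equation}
The model of [3] has $n=1$ and $W\equiv W_1=\omega x$. We write $v_j=\dot x_j$ for the
velocities and set $A_j=v_j+iW_j$, $\bar A_j=v_j-iW_j$. The action is invariant under
\begin{eqnarray}
&& s_1x_j=\psi_j,\qquad s_1\psi_j=0,\qquad s_1\bar\psi_j=iA_j,\nonumber\\
&& s_2x_j=\bar\psi_j,\qquad s_2\bar\psi_j=0,\qquad s_2\psi_j=i\bar A_j .
\end{eqnarray}
On-shell, the velocities transform as $s_1v_j=-i\sum_kW_{jk}\psi_k$ and
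$s_2v_j=i\sum_kW_{jk}\bar\psi_k$. The Noether charge of $s_1$ is $\sum_jA_j\psi_j$.

At the quantum level, all operators and their adjoints map a complex vector space
${\cal D}\ne0$, with positive-definite inner product, to itself. The $x_j$ and $v_j$ are
Hermitian and $\bar\psi_j=\psi_j^\dagger$. Since we do not assume that the $x_j$ commute,
polynomials in them are Weyl ordered. This is the linear rule that sends $\ell^m$ to the
operator $\ell(x)^m$ for each linear form $\ell$. It does not depend on the choice of linear
coordinates, and it makes real polynomials Hermitian. In the charge we allow any ordering
parameter $\kappa\in{\mathbb C}$:
\begin{equation}
Q=\sum_j\big(\kappa\,A_j\psi_j+(1-\kappa)\,\psi_jA_j\big),\qquad \bar Q=Q^\dagger .
\label{Q}
\end{equation}

We say that $Q$ generates $s_1$ on $\Phi$ if $s_1\Phi=-i[\Phi,Q]$ for bosonic $\Phi$ and
$s_1\Phi=i\{\Phi,Q\}$ for fermionic $\Phi$.\footnote{Ref. [3] takes the opposite sign for
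fermions and obtains $\{\psi,\bar\psi\}=-1$, which is impossible for $\bar\psi=\psi^\dagger$
with a positive inner product. The two conventions for the SUSY equations are related by
$\bar\psi\to-\bar\psi$. See also the end of Sec. 6.} For the basic variables this means
\begin{align}
[x_j,Q]&=i\,\psi_j, \tag{G1}\\
\{\psi_j,Q\}&=0, \tag{G2}\\
\{\bar\psi_j,Q\}&=A_j, \tag{G3}\\
[v_j,Q]&=\textstyle\sum_kW_{jk}\,\psi_k . \tag{G4}
\end{align}
For products of two coordinates it means
\begin{equation}
[x_jx_k,Q]=i\,(x_j\psi_k+x_k\psi_j). \tag{G5}
\end{equation}
In the transformed quantities, functions of $x$ are always written to the left of the
fermions. This convention is part of the hypothesis. Indeed, (G1) gives
$[x_jx_k,Q]=i(x_j\psi_k+\psi_jx_k)$, so (G5) is then equivalent to
\begin{equation}
[x_k,\psi_j]=0 . \label{xpsi}
\end{equation}

An operator is {\it central} if it commutes with all $x_j,v_j,\psi_j,\bar\psi_j$. We call a
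solution {\it irreducible} if every central polynomial in these variables is a multiple of the
identity. The space of {\it flat directions} of $h$ is
\begin{equation}
{\cal F}=\Big\{u\in{\mathbb R}^n:\ \sum_kW_{jk}\,u_k\ \hbox{is the zero polynomial for every }j\Big\}.
\end{equation}
It is zero as soon as the Hessian of $h$ is invertible at one point. We shall often use the
identity
\begin{equation}
[\{X,Y\},Z]=[X,\{Y,Z\}]+[Y,\{X,Z\}], \label{jac}
\end{equation}
which holds in every associative algebra.

\section{Basic brackets: the canonical solution}

The canonical method gives
\begin{eqnarray}
&&[x_j,v_k]=i\,\delta_{jk},\qquad \{\psi_j,\bar\psi_k\}=\delta_{jk},\nonumber\\
&&[v_j,v_k]=\{\psi_j,\psi_k\}=[x_j,\psi_k]=[v_j,\psi_k]=0, \label{can}
\end{eqnarray}
the adjoints of these relations, and
\begin{equation}
[x_j,x_k]=0 . \label{xx}
\end{equation}
They are realized on the Schwartz functions on ${\mathbb R}^n$ with values in the exterior
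algebra of ${\mathbb C}^n$. There $x_j=X_j$ is multiplication by the $j$-th coordinate,
$v_j=P_j=-i\partial_j$, and $\bar\psi_j$ is exterior multiplication by the $j$-th basis vector.
The charge (\ref{Q}) is independent of $\kappa$, and (G1)--(G5) follow by substitution. This
solution is irreducible, because the tensor product of a Weyl algebra and a full matrix
algebra has trivial centre. We now turn to the converse.

\section{Basic brackets from {\it one} supersymmetry: any number of coordinates}

\noindent
{\bf Theorem 1.} {\it Let $n$, $h$ and $\kappa$ be arbitrary, and suppose that {\rm (G1)--(G5)}
hold. Put $g_{jk}=\{\psi_j,\bar\psi_k\}$ and $\sigma_{jk}=\frac12(g_{jk}+g_{kj})$.
\begin{enumerate}
\item[{\rm (a)}] The $g_{jk}$ are central, the matrix $g$ is a Hermitian projection,
$\psi_j=\sum_kg_{jk}\psi_k$, and
\[
[x_j,v_k]=i\,\sigma_{jk},\qquad \{\psi_j,\psi_k\}=[x_j,\psi_k]=[v_j,\psi_k]=0 .
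\]
\item[{\rm (b)}] If the solution is irreducible and $\psi_1,\dots,\psi_n$ are linearly
independent over ${\mathbb C}$, then all the brackets {\rm (\ref{can})} hold.
\item[{\rm (c)}] The remaining brackets {\rm (\ref{xx})} hold in every solution as in {\rm (b)}
if and only if $\dim{\cal F}\le1$.
\end{enumerate}}

\noindent
Linear independence only says that no degree of freedom has been discarded. For two decoupled
oscillators, for instance, $x_2=v_2=\psi_2=0$ is compatible with (G1)--(G5).

\medskip\noindent
{\bf Proof.} Let ${\cal B}$ be the unital algebra generated by the $x_j,\psi_j,\bar\psi_j$.
Steps 1--5 prove (a), Step 6 proves (b), and Steps 7--8 prove (c).

\medskip\noindent
{\it Step 1: the bosonic brackets in terms of $g$.}
By (\ref{xpsi}) and its adjoint, every polynomial in the coordinates commutes with all
$\psi_j$, $\bar\psi_j$ and $g_{jk}$. Take the commutator of $x_j$ with (G2) and (G3), and use
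(G1). This gives
\begin{equation}
\{\psi_j,\psi_k\}=0,\qquad [x_j,A_k]=i\,g_{jk}. \label{s1}
\end{equation}
Since $g_{jk}^\dagger=g_{kj}$, the adjoint of the second relation is $[x_j,\bar A_k]=ig_{kj}$.
Adding and subtracting, we obtain
\begin{equation}
[x_j,v_k]=i\,\sigma_{jk},\qquad [x_j,W_k]=\tfrac12\,(g_{jk}-g_{kj}). \label{s1b}
\end{equation}

\noindent
{\it Step 2: $g$ commutes with ${\cal B}$.}
Let $T_{ljk}=[\psi_l,g_{jk}]$. By (\ref{s1b}), $g_{jk}-g_{kj}$ is a polynomial in the
coordinates, so $T_{ljk}=T_{lkj}$. Applying (\ref{jac}) to $\psi_l,\psi_j,\bar\psi_k$ and using
(\ref{s1}), we find $T_{ljk}=-T_{jlk}$. Therefore
\[
T_{ljk}=-T_{jlk}=-T_{jkl}=T_{kjl}=T_{klj}=-T_{lkj}=-T_{ljk},
\]
so $T=0$. Taking adjoints, the $g_{jk}$ also commute with the $\bar\psi_l$. Hence they commute
with all of ${\cal B}$, and in particular with each other.

\medskip\noindent
{\it Step 3: $g$ is a projection.}
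Insert (\ref{Q}) in (G1). By (\ref{s1}) and Step 2, the two orderings give the same
contribution, and we get the first of the relations
\begin{equation}
\psi_j=\sum_kg_{jk}\,\psi_k,\qquad \bar\psi_j=\sum_kg_{kj}\,\bar\psi_k,\qquad
g_{jl}=\sum_kg_{jk}\,g_{kl}. \label{proj}
\end{equation}
The second is its adjoint and the third is its anticommutator with $\bar\psi_l$. Since the
entries commute, both $g$ and its transpose $g^T$ act on ${\cal D}^n$ as Hermitian projections.
For $\xi\in{\cal D}^n$ we thus have
\[
\|(1-g)\xi\|^2+\|(1-g^T)\xi\|^2=2\,\langle\xi,(1-\sigma)\xi\rangle .
\]
It follows that, for any column $\gamma$ of $n$ operators,
\begin{equation}
\sigma\gamma=\gamma\quad\Longrightarrow\quad g\gamma=\gamma . \label{pos}
\end{equation}

\noindent
{\it Step 4: $\sigma$ is central.}
Put $R_{jk}=[g_{jk},Q]$. By (\ref{jac}), (G2) and (G3), $R_{jk}=[\psi_j,A_k]$. Since $W_k$
commutes with $\psi_j$,
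\begin{equation}
R_{jk}=[\psi_j,v_k]=[\psi_j,\bar A_k]. \label{R}
\end{equation}
The adjoint of (G3) is $\bar A_k=\{\psi_k,\bar Q\}$. Using (\ref{jac}) again,
\[
R_{jk}+R_{kj}=[\{\psi_j,\psi_k\},\bar Q]=0 .
\]
So $\sigma_{jk}$ commutes with $Q$. It also commutes with ${\cal B}$, hence with
$v_l=\{\bar\psi_l,Q\}-iW_l$. Thus $\sigma_{jk}$ is central.

\medskip\noindent
{\it Step 5: $g$ is central.}
We must show that $\Gamma_{jkl}=[g_{jk},v_l]$ vanishes. By Step 4 it is antisymmetric in $j,k$.
It is therefore Hermitian: $\Gamma_{jkl}^\dagger=-\Gamma_{kjl}=\Gamma_{jkl}$. From
$v_l=\{\bar\psi_l,Q\}-iW_l$ and Step 2,
\begin{equation}
\Gamma_{jkl}=\{\bar\psi_l,R_{jk}\}. \label{Gam}
\end{equation}
We can also expand $[\{\psi_j,\bar\psi_k\},v_l]$ by the Leibniz rule. With (\ref{R}),
(\ref{Gam}) and Hermiticity, this gives
\begin{equation}
\Gamma_{jkl}=\{R_{jl},\bar\psi_k\}-\{\psi_j,R_{kl}^\dagger\}=\Gamma_{jlk}-\Gamma_{klj}.
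\label{cyc}
\end{equation}

By (\ref{s1b}) and Step 4, $R_{jk}=[[x_j,W_k],Q]$. This lies in ${\cal B}$ by (G1). Hence
$R_{jk}$ and $\Gamma_{jkl}$ commute with the entries of $g$. Fix $j,k$ and let $\gamma$ be the
column with entries $\gamma_l=\Gamma_{jkl}$. Substituting the second relation of (\ref{proj})
in (\ref{Gam}) gives $g^T\gamma=\gamma$. The entrywise adjoint of this equation is
$g\gamma=\gamma$. So $\sigma\gamma=\gamma$.

Now fix $m$ and put $\gamma'_l=[\gamma_l,v_m]$. Since $\sigma$ is central,
$\sigma\gamma'=\gamma'$, and (\ref{pos}) gives $g\gamma'=\gamma'$. The commutator of
$g\gamma=\gamma$ with $v_m$ therefore reduces to
\begin{equation}
\sum_l\Gamma_{rlm}\,\Gamma_{jkl}=0\qquad\hbox{for all }r,m,j,k. \label{orth}
\end{equation}
Combining (\ref{cyc}) and (\ref{orth}), we find
\[
\sum_l\Gamma_{jkl}^\dagger\,\Gamma_{jkl}=\sum_l(\Gamma_{jlk}-\Gamma_{klj})\,\Gamma_{jkl}=0 .
\]
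Positivity of the inner product gives $\Gamma=0$, so the $g_{jk}$ are central. In particular
they commute with $Q$, and (\ref{R}) gives $[\psi_j,v_k]=0$. This proves (a).

\medskip\noindent
{\it Step 6: the canonical values.}
In an irreducible solution, $g$ is a numerical matrix. The first relation of (\ref{proj}) and
linear independence force $g=1$. By (\ref{s1b}),
\begin{equation}
\{\psi_j,\bar\psi_k\}=\delta_{jk},\qquad [x_j,v_k]=i\,\delta_{jk},\qquad [x_j,W_k]=0 .
\label{s6}
\end{equation}
For every Weyl ordered polynomial $f$ it follows that
\begin{equation}
i\,[v_j,f(x)]=(\partial_jf)(x). \label{der}
\end{equation}
Indeed, this is immediate for $f=\ell^m$, and such powers span all polynomials. Inserting
(\ref{Q}) on the left of (G4), we now get
\[
[v_j,Q]=\sum_k\big([v_j,v_k]+W_{jk}\big)\,\psi_k .
\]
So (G4) says that $\sum_k[v_j,v_k]\psi_k=0$. The anticommutator with $\bar\psi_l$ gives
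$[v_j,v_l]=0$. This proves (b).

\medskip\noindent
{\it Step 7: the coordinates commute if $\dim{\cal F}\le1$.}
Let ${\cal Z}$ be the vector space of real polynomials $f$ such that $f(x)$ commutes with
every $x_j$. It contains each $W_k$, by (\ref{s6}). It is closed under partial derivatives, by
(\ref{der}) and the Jacobi identity, because $[x_j,v_k]$ is a number. Choose linear
coordinates $(y,z)$ on ${\mathbb R}^n$ such that the $y$'s form a basis of the linear forms in
${\cal Z}$. Every real polynomial in $y$ alone lies in ${\cal Z}$.

Suppose that some $W_k$ has degree $d\ge1$ in $z$. A suitable $z$-derivative of order $d-1$
has the form $c_0(y)+\sum_\alpha c_\alpha(y)z_\alpha$, where the coefficients $c_\alpha$ of the
$z_\alpha$ are not all zero. Choose a monomial of highest degree among those occurring in
these coefficients, and apply the corresponding $y$-derivative. The result is an element
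$\tilde c_0(y)+\sum_\alpha\tilde c_\alpha z_\alpha$ of ${\cal Z}$ with constants
$\tilde c_\alpha$, not all zero. Then $\sum_\alpha\tilde c_\alpha z_\alpha\in{\cal Z}$,
contrary to the choice of $y$.

Hence the $W_k$ depend only on $y$, and every $z$-direction is flat. If $\dim{\cal F}\le1$,
there is at most one coordinate $z$. The operators $y$ commute with all the coordinates, and
$z$ commutes with itself. So (\ref{xx}) holds.

\medskip\noindent
{\it Step 8: they need not commute if $\dim{\cal F}\ge2$.}
Take linearly independent $u,w\in{\cal F}$. In the realization of Sec. 3, keep $v_j=P_j$ and
the fermions, and set
\begin{equation}
x_j=X_j+u_j\,(w\cdot P). \label{bopp}
\end{equation}
The $W_j$ and $W_{jk}$ are polynomials in linear forms $\ell$ that vanish on ${\cal F}$, and
$\ell(x)=\ell(X)$ for such forms. So the operators $W_j$, $W_{jk}$ and $Q$ are unchanged.
Moreover, $w\cdot P$ commutes with $Q$ and with the fermions. Thus (G1)--(G5) still hold. The
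new variables generate the same algebra as the old ones, so the solution is irreducible.
However, $[x_j,x_k]=i(w_ju_k-u_jw_k)$ is non-zero for some $j,k$. This proves (c).
\hfill$\square$

\medskip
The supercharge can do what the Hamiltonian in Wigner's problem cannot because of
(\ref{s1b}). That relation ties $[x,v]$ to $\{\psi,\bar\psi\}$, and the explicit form of $Q$
then makes the latter a projection. We also note that for $n=1$ we have $g=\sigma$ and
$R_{11}=0$, so Steps 1--4 already prove (a). They then apply to any Hermitian $W$ that commutes
with $x$ and $\psi$, whether polynomial or not.

\section{Basic brackets from {\it both} supersymmetries: anharmonic systems}

We now take $n=1$ and drop (G5). In its place we use nilpotency and the requirement that
$\bar Q$ generate $s_2$ on the basic variables. On $x,\psi,\bar\psi$, this requirement is the
adjoint of (G1)--(G3). The new equations are therefore
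\begin{equation}
[v,\bar Q]=-W'(x)\,\bar\psi,\qquad Q^2=0 . \tag{G6}
\end{equation}
As before, the function of $x$ stands on the left.

\medskip\noindent
{\bf Theorem 2.} {\it Let $n=1$ and $\deg W\ge2$. Suppose that {\rm (G1)--(G4)} and {\rm (G6)}
hold, and that $x$ has no eigenvector in ${\cal D}$. Then all the canonical brackets hold.
Irreducibility is not required.}

\medskip\noindent
{\bf Proof.} Let polynomials in two commuting variables $\lambda,\mu$ act on operators by
$\lambda^r\mu^s\cdot X=x^rXx^s$. Then (G1) reads $(\lambda-\mu)\cdot Q=i\psi$. Define the
polynomials
\[
\Delta(\lambda,\mu)=\frac{W(\lambda)-W(\mu)}{\lambda-\mu},\qquad
S(\lambda,\mu)=\frac{W'(\lambda)-\Delta(\lambda,\mu)}{\lambda-\mu}.
\]
By (G3) and nilpotency, $[A,Q]=[\bar\psi,Q^2]=0$. Hence
\[
[v,Q]=-i\,[W,Q]=\Delta\cdot\psi .
\]
On the other hand, (G4) gives $[v,Q]=W'(\lambda)\cdot\psi$, and the adjoint of the first
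equation in (G6) gives $[v,Q]=W'(\mu)\cdot\psi$. So the operator
$\chi=[x,\psi]=(\lambda-\mu)\cdot\psi$ satisfies
\begin{equation}
S(\lambda,\mu)\cdot\chi=0,\qquad S(\mu,\lambda)\cdot\chi=0 . \label{ann}
\end{equation}

We claim that these two polynomials have no non-constant common factor. Let $d=\deg W$. The
top homogeneous part of $S$ is a non-zero multiple of the polynomial $S_d$ obtained from
$W=\lambda^d$. The top homogeneous part of a common factor would have a zero
$(\lambda,\mu)\ne(0,0)$ in ${\mathbb C}^2$, and there $S_d(\lambda,\mu)=S_d(\mu,\lambda)=0$. If
$\lambda=\mu$, this contradicts $S_d(\lambda,\lambda)=\binom d2\lambda^{d-2}$. If
$\lambda\ne\mu$, it means that
\[
d\,\lambda^{d-1}=d\,\mu^{d-1}=\frac{\lambda^d-\mu^d}{\lambda-\mu}.
\]
By the first equality, the last expression equals $\lambda^{d-1}$. Since $d\ge2$, this forces
$\lambda=\mu=0$, a contradiction. The claim follows.

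By Gauss's lemma, the two polynomials are coprime in ${\mathbb C}(\lambda)[\mu]$. Clearing
denominators in a B\'ezout identity, we find a non-zero polynomial $r(\lambda)$ in the ideal of
${\mathbb C}[\lambda,\mu]$ that they generate. So (\ref{ann}) gives $r(x)\chi=0$. Since $x$ has
no eigenvector, every non-zero polynomial in $x$ is injective on ${\cal D}$. Hence $\chi=0$,
which is (G5).

Theorem 1(a) now applies. The central operator $1-g$ annihilates $\psi$ and $\bar\psi$. By (G3)
and its adjoint, it annihilates $A-\bar A=2iW(x)$. As $W(x)$ is injective, $g=1$.
\hfill$\square$

\section{Basic brackets of the oscillator: all solutions of Fock type}

For $W=\omega x$ with $\omega>0$, the polynomial $S$ vanishes and the argument of Sec. 5 gives
nothing. We solve (G1)--(G4) directly, with the normal-ordered charge ($\kappa=1$) of [3]. Put
$a=(\omega x+iv)/\sqrt{2\omega}$ and $b=\psi$. Then $Q=i\sqrt{2\omega}\,q$ with
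$q=a^\dagger b$, and (G1)--(G4) become
\begin{equation}
[a,q]=b,\qquad [a^\dagger,q]=0,\qquad \{b,q\}=0,\qquad \{b^\dagger,q\}=a^\dagger .
\label{osc}
\end{equation}
These are the equations that [3] obtains from $s_1$ by comparing Fourier coefficients. Their
adjoints are the equations for $s_2$. The middle two give $q^2=qa^\dagger b=-a^\dagger bq=-q^2$,
so $q^2=0$. The Leibniz rule and (\ref{jac}) then give
\begin{equation}
N\equiv\{q,q^\dagger\}=a^\dagger a+b^\dagger b,\qquad [a,N]=a,\qquad [b,N]=b . \label{N}
\end{equation}
Thus nilpotency, and the generator equations for the normal-ordered Hamiltonian $\omega N$,
add nothing to (\ref{osc}).

We say that a solution is of {\it Fock type} if ${\cal D}$ is spanned by eigenvectors of $N$
and $\ker N$ is one-dimensional. To construct such solutions, take a finite (possibly empty)
or infinite word $t_1t_2\dots$ in two letters ${\sf B},{\sf F}$, which does not begin with
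${\sf F}$. Introduce orthonormal vectors $e_0$ and $e_k,f_k$, one pair for each letter $t_k$.
Set $f_0=0$ and $ae_0=be_0=0$, and for $k\ge1$ define
\begin{equation}
\begin{array}{c|cccc}
t_k & a\,e_k & a\,f_k & b\,e_k & b\,f_k\\ \hline
{\sf B} & \sqrt k\;e_{k-1} & \sqrt{k-1}\;f_{k-1} & 0 & e_{k-1}\\
{\sf F} & f_{k-1} & 0 & -\sqrt{k-1}\;e_{k-1} & \sqrt k\;f_{k-1}
\end{array}
\label{table}
\end{equation}

\noindent
{\bf Theorem 3.} {\it Each word defines an irreducible Fock-type solution of {\rm (\ref{osc})}.
Every Fock-type solution is unitarily equivalent to exactly one of these. The word
${\sf BBB}\dots$ is the only canonical one, and the only one for which $x$ has no eigenvector
in ${\cal D}$.}

\medskip\noindent
{\bf Proof.} Consider a Fock-type solution, and let $V_\nu$ be the eigenspace of $N$ with
eigenvalue $\nu$. For $\xi\in V_\nu$ we have $\|a\xi\|^2+\|b\xi\|^2=\nu\|\xi\|^2$. So
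eigenvalues are non-negative, and if $\nu>0$ is an eigenvalue then so is $\nu-1$. The
eigenvalues therefore form an initial segment of $0,1,2,\dots$.

Both $q$ and $q^\dagger$ preserve $V_k$ and vanish on $V_0={\mathbb C}e_0$, where
$\|e_0\|=1$. For $k\ge1$ let $U_k=V_k\cap\ker q$. Since $q^2=0$ and $\{q,q^\dagger\}=k$ on
$V_k$, the map $e\mapsto f=q^\dagger e/\sqrt k$ is an isometry from $U_k$ onto its orthogonal
complement in $V_k$, and $qf=\sqrt k\,e$.

We proceed by induction on $k$, using $[a,q^\dagger]=0$ and $b=[a,q]$. For $e\in U_1$ write
$ae=\alpha(e)e_0$. Then $af=be=0$ and $bf=\alpha(e)e_0$. The relation $q=a^\dagger b$ gives
$\|e\|^2=\langle e,qf\rangle=|\alpha(e)|^2$. So $\dim U_1\le1$, and if $U_1\neq0$, a choice of
phase gives row ${\sf B}$ of (\ref{table}).

Let $k\ge2$, and suppose that $V_{k-1}$ has the basis $e_{k-1},f_{k-1}$. For $e\in U_k$ there
are linear functionals $\alpha=\alpha(e)$ and $\beta=\beta(e)$ such that
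\begin{eqnarray}
&& ae=\alpha\,e_{k-1}+\beta\,f_{k-1},\qquad af=\sqrt{\tfrac{k-1}{k}}\;\alpha\,f_{k-1},\nonumber\\
&& be=-\sqrt{k-1}\;\beta\,e_{k-1},\qquad bf=\tfrac1{\sqrt k}\,\alpha\,e_{k-1}+\sqrt k\,\beta\,f_{k-1}.
\end{eqnarray}
The first equation defines $\alpha$ and $\beta$, and the others follow from it. The relation
$q=a^\dagger b$ requires $\langle ae,be\rangle=0$ and $\langle ae,bf\rangle=\sqrt k\,\|e\|^2$.
That is,
\[
\overline{\alpha(e)}\,\beta(e)=0,\qquad \frac{|\alpha(e)|^2}{k}+|\beta(e)|^2=\|e\|^2 .
\]
A vector space is not the union of two proper subspaces. So one of the two functionals
vanishes identically, and the other is injective. Hence $\dim U_k\le1$. If $U_k\ne0$, a choice
of phase gives row ${\sf B}$ (when $\beta=0$) or row ${\sf F}$ (when $\alpha=0$).

Conversely, either row of (\ref{table}) gives $qe_k=0$ and $qf_k=\sqrt k\,e_k$ for
$q=a^\dagger b$. Thus $q^2=0$, and $\{q,q^\dagger\}=k$ at level $k$. Either row also gives
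$[a,q^\dagger]=0$ and $[a,q]=b$ on $e_k$ and $f_k$. It follows that $\{b,q\}=[a,q^2]=0$ and
$\{b,q^\dagger\}=[a,\{q,q^\dagger\}]=a$. So (\ref{osc}) holds.

The vector $e_0$ is cyclic, and a central operator preserves $\ker N={\mathbb C}e_0$. So the
solution is irreducible. The trace of $b^\dagger b$ on $V_k$ is $1$ for $t_k={\sf B}$ and
$2k-1$ for $t_k={\sf F}$. So different words give inequivalent solutions.

The word ${\sf BBB}\dots$ is the usual Fock representation, in which $x$ has no eigenvector.
For a finite word, ${\cal D}$ is finite-dimensional. If a word has its first ${\sf F}$ at
position $k$, then $a^\dagger e_{k-1}=0$, and the span of $e_0,\dots,e_{k-1}$ is invariant
under $a$ and $a^\dagger$. In both cases $a$ and $a^\dagger$ have a non-zero finite-dimensional
invariant subspace. There $x$ has an eigenvector, and $[a,a^\dagger]$ is traceless and so
differs from $1$. \hfill$\square$

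\medskip
The infinite words give uncountably many inequivalent solutions with exactly the energy levels
and degeneracies of the canonical one. For the word ${\sf BFFF}\dots$, the table gives
\begin{equation}
a^2=0,\qquad \{a,a^\dagger\}=1,\qquad [b,b^\dagger]=1 .
\end{equation}
So $a$ is a fermion and $b$ is a boson, although every generator equation is written with the
bracket appropriate to the opposite statistics. The term-by-term reading of (\ref{termwise})
is therefore not valid. The conclusion of [3] becomes true if we add either (G5) (for an
irreducible solution with $\psi\neq0$) or the absence of position eigenvectors (for a Fock-type
solution).

This failure is not an effect of our sign convention. If the symbol $b^\dagger$ of [3] is read
as minus the adjoint of $b$, its SUSY equations are (\ref{osc}) and their adjoints. Its
Hamiltonian equations become $[a,N']=a$ and $[b,N']=-b$, with $N'=a^\dagger a-b^\dagger b$.
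The solution ${\sf BFFF}\dots$ satisfies these too, because there $N'e_0=0$, and
$N'e_k=(2-k)e_k$, $N'f_k=-kf_k$ for $k\ge1$.

Finally, the one-letter word ${\sf B}$ shows that the hypothesis on $x$ in Theorem 2 cannot be
removed. In this three-dimensional solution $x$ has eigenvalues $0$ and $\pm1/\sqrt{2\omega}$.
The polynomial $W(\lambda)=\omega\lambda+\lambda^2(2\omega\lambda^2-1)^2$ therefore satisfies
$W(x)=\omega x$ and $W'(x)=\omega$. So (G1)--(G4) and (G6) hold for this anharmonic $W$, with
non-canonical brackets.

\section{Conclusions}

We have shown that the generator equations (G1)--(G5) of a single supercharge determine all
the basic brackets of an irreducible system with independent fermions, precisely when the
superpotential has at most one flat direction. This carries out the programme of [3] for every
polynomial superpotential and every number of coordinates. Compared with [3], it removes the
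mode expansion and the normal-ordering, and it proves uniqueness. The price is equation (G5).
Theorem 3 shows that (G5) cannot simply be omitted, even for the oscillator, and Theorem 2
gives conditions under which interactions supply it.

Earlier work on Wigner's question is mostly concerned with constructing non-canonical
solutions. Examples are Wigner quantum oscillators [8], alternative Hamiltonian descriptions
[9,10], and systems with reflection operators, which can carry a hidden supersymmetry [11,12].
Non-standard statistics in SUSY quantum mechanics also arise from ${\mathbb Z}_2^n$-graded
brackets [13]. Generalized quantization with a number operator of the form $a^\dagger a$ was
studied by Kleeman [14], and our finite words ${\sf B}\dots{\sf B}$ are SUSY versions of
Buchdahl's truncated oscillator [15]. We are not aware of an earlier version of the uniqueness
theorems or of the classification proved here.

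Several of our tools are borrowed. The use of Jacobi identities follows the spirit of
Feynman's argument as reported by Dyson [16], which assumes both $[x_j,x_k]=0$ and
$[x_j,v_k]=i\delta_{jk}$. Relation (\ref{xpsi}) says that $Q$ is of first order in the
coordinates. Conditions of this kind, and the reading of $\{\psi_j,\bar\psi_k\}$ as a metric,
are familiar from noncommutative geometry [17,18]. The index argument of Step 2 is the one
that proves uniqueness of the Levi-Civita connection, and (\ref{bopp}) is the usual Bopp shift.

We have not treated the charged particle in a magnetic field or the gauge theories also listed
in [3]. The latter need a new idea, because their covariant state spaces have an indefinite
metric and Step 5 uses positivity. It also remains open for which superpotentials Theorem 2
extends to $n>1$.

\end{document}
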